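\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\oT}{\overline T}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Degenerations of Severi Varieties]{Degenerations of Non-primitive Severi Varieties on K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a general polarized K3 surface $(X,L)$ of any degree, every component of the Severi variety of genus $g$ curves in $|mL|$ has a component of genus $g-1$ in its closure, provided that $g\ge 16m^2\log_2(6m)$. The proof goes through Severi varieties on a ruled surface over an elliptic curve.
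\end{abstract}

\maketitle

\section{Introduction}

This paper is about degenerations of curves on K3 surfaces and on elliptic ruled surfaces.

For a line bundle $A$ on a surface $X$, write $V_{X,A,g}\subset |A|$ for the Severi variety of integral curves of geometric genus $g$. If $X$ is a K3 surface, it has pure dimension $g$ \cite{DS}. A polarized K3 surface of genus $h$ is a pair $(X,L)$ with $L$ ample and primitive and $L^2=2h-2$. Our main result is the following.

\begin{Theorem}\label{thmK3}
Let $(X,L)$ be a general polarized K3 surface of genus $h$, let $m\ge 1$ and suppose that
$$
g\ge 16m^2\log_2(6m).
$$
Then every irreducible component of $\overline V_{X,mL,g}$ contains an irreducible component of $V_{X,mL,g-1}$.
\end{Theorem}

A statement of this kind is the first step in Harris' proof that Severi varieties of plane curves are irreducible \cite{H}. The second step is to compute the monodromy on the nodes. On K3 surfaces, Chen carried out the first step for $m=1$ and all $g\ge1$, and left the multiples of $L$ for future work \cite{C}. Bruno and Lelli-Chiesa later proved irreducibility for $m=1$ and $g\ge4$ \cite{BL}. Both proofs use that all curves in $|L|$ are integral. This fails for $m\ge 2$, where the problem is tied to rational self-maps of K3 surfaces \cite{D}. The earlier results that we know in that case require the number of nodes to be a small fraction of the arithmetic genus $m^2(h-1)+1$; see \cite{K} and the survey in \cite{BL}.

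The bound in Theorem \ref{thmK3} does not involve $h$. So for each $m$, Chen's theorem holds in $|mL|$ outside a finite list of genera, the same in all degrees. We do not treat these small genera, and we do not prove irreducibility. The theorem does, however, reduce irreducibility in all large genera to a question in a single genus.

\begin{Corollary}
Let $(X,L)$ be as above and let $g_1\ge 16m^2\log_2(6m)-1$. For $g\ge g_1$, every component of $\overline V_{X,mL,g}$ contains a component of $V_{X,mL,g_1}$. If nodal curves are dense in $V_{X,mL,g_1}$ and the variety of these curves with an ordering of their nodes is irreducible, then $V_{X,mL,g}$ is irreducible for $g_1\le g\le m^2(h-1)+1$.
\end{Corollary}

Indeed, the nodes of an integral curve on a K3 surface can be smoothed independently. So the branches of $\overline V_{X,mL,g}$ at a nodal curve of genus $g_1$ are smooth and correspond to the sets of $g-g_1$ nodes.

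We deduce Theorem \ref{thmK3} from a theorem on a ruled surface. Let $E$ be a smooth elliptic curve, let $N\in\operatorname{Pic}^0(E)$ be non-torsion, and let $R=\PP(\OO_E\oplus N)$, with its two disjoint sections $D_0$ and $D_\infty$. Fix nonzero integers $w_1,\dots,w_n$ with sum zero, and let $b$ be the sum of the positive ones. Consider the nonconstant maps $z\colon (C,p_1,\dots,p_n)\to E$ from smooth pointed curves of genus $\gamma$ such that
\begin{equation}\label{abel}
z^*N\cong\OO_C(w_1p_1+\dots+w_np_n).
\end{equation}
A rational section $y$ of $z^*N$ with this divisor is unique up to a scalar. It gives a map $(z,y)\colon C\to R$ with prescribed contact orders along $D_0$ and $D_\infty$. We call $C$ \emph{birational} if this map is birational onto its image. The birational curves form the \emph{relative Severi variety} inside the space $M_{\gamma,n}(E)$ of maps to $E$.

\begin{Theorem}\label{thmR}
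Let $T$ be an irreducible component of the relative Severi variety. If $\gamma\ge 8b\log_2(5b)$, then the closure of $T$ in $\overline M_{\gamma,n}(E)$ contains a divisor whose general member is irreducible, has one node and has birational normalization.
\end{Theorem}

We call this a \emph{nodal divisor} of $T$. The degree of $z$ and the contact orders are arbitrary, which is what makes Theorem \ref{thmK3} uniform in $h$.

Our starting point is \cite{CCZ}, where curves of genus $g$ on the Atiyah ruled surface are broken into $g$ covers of $E$. We break curves on $R$ in a similar way, in the spirit of \cite{CH} and of the floor diagrams of \cite{BM}. The idea of creating a node by moving through the boundary strata of a component, and finally using a pole of a $j$-invariant, is due to Christ, He and Tyomkin for plane curves \cite{CHT}. The degeneration of K3 surfaces that we use is the one in \cite{BL}.

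\subsection*{Conventions}
The ground field is $\CC$ and $\log$ means $\log_2$. The genus of an integral curve is its geometric genus. Local statements about moduli stacks are made in charts, and $\Delta$ is a small disk with coordinate $t$.

\section{Curves on Chains of Ruled Surfaces}\label{secchain}

Let $Y$ be a smooth surface with a $2$-form $\omega$ whose divisor is $-D$, where $D$ is empty or a disjoint union of copies of $E$. On $R$ we take $\omega=dz\wedge dy/y$, with $y$ the fiber coordinate in a flat frame of $N$.

Consider a family of maps $f\colon B\to Y$ from smooth curves, with images not in $D$ and with constant contact orders along $D$. A tangent vector $v$ at a general point of the base gives a normal vector field, hence a $1$-form
$$
\theta_v=\omega(v,df)
$$
on $B$. The following properties are standard (cf.\ \cite{CH,DS}) and are checked in local coordinates.
\begin{itemize}
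\item The form $\theta_v$ is holomorphic away from $f^{-1}(D)$. At a point of contact order $w$ it has at most a simple pole. The residue is $\pm w$ times the velocity of the image of that point in $E$.
\item If $f$ is constant, then $\theta_v=0$. Otherwise $\theta_v$ is pulled back from the normalization of $f(B)$, and the rank of $v\mapsto\theta_v$ is the dimension of the family of curves $f(B)$. The same holds for several curves $B$ at once.
\item If $f(B)$ is a fiber of $R\to E$, then $\theta_v$ is a multiple of $dy/y$.
\end{itemize}

For example, a component $T$ of the relative Severi variety has dimension at least $\gamma+n-2$, since \eqref{abel} imposes $\gamma$ conditions on a space of dimension $2\gamma-2+n$. If we include the scalings of $y$, then $\theta$ embeds the tangent space in $H^0(K_C(\sum p_i))$, which has dimension $\gamma+n-1$. So $\theta$ is bijective and
$$
\dim T=\gamma+n-2.
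$$

A \emph{chain} is a normal crossing surface $Y_0\cup\dots\cup Y_k$ in which consecutive components meet along $E$. The inner components are copies of $R$, with $D_\infty$ on one glued to $D_0$ on the next. We call this direction \emph{up}. The two ends are either copies of $R$ as well, or rational surfaces on which $E$ is anticanonical.

A map from a nodal curve $C$ to a chain is \emph{admissible} if the preimage of the double curves consists of nodes whose two branches lie on the two sides and have the same contact order. This order is the \emph{weight} of the node. All other nodes have weight zero. If the ends are copies of $R$, the preimage of the two outer sections must consist of marked points $p_i$, called \emph{legs}. In a family of admissible maps the residues of $\theta_v$ cancel at each node, so
$$
\theta_v\in H^0\big(\omega_C({\textstyle\sum} p_i)\big).
$$
Since $N$ is non-torsion of degree zero, every irreducible curve on $R$ other than $D_0$ and $D_\infty$ meets both of them, with the same degree.

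We use the following theorem of Li \cite{L}. In a projective semistable degeneration to a chain, a family of maps from smooth curves over $\Delta\setminus\{0\}$ has a stable admissible limit, after a base change and the insertion of further copies of $R$.

\begin{Proposition}\label{proplimit}
Let $\mathcal Y\to\Delta$ be a projective semistable degeneration to a chain, whose general fiber is a K3 surface or $R$. Let $W_t$ for $t\ne0$ be a family of components of Severi varieties; for $R$ we mean the curves $(z,y)(C)$ with $C\in T$. Put $M=\dim W_t$, and let $\cW$ be the normalization of the closure of $\bigcup W_t$ in the relative Chow variety.
\begin{enumerate}
\item Each component $Z$ of the central fiber $\cW_0$ is dominated by a family of admissible limits $C$. For any such family, $\theta$ maps onto $H^0(\omega_C(\sum p_i))$.
\item Every node of $C$ of weight zero separates $C$. All legs lie on the same side of it, and each side has a noncontracted component.
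\item Choose $M$ components of the chain, with repetitions allowed, and a general point on each. There is a $Z$ containing curves through these points.
\end{enumerate}
\end{Proposition}

\begin{proof}
Li's theorem gives the family. The rank of $\theta$ is at least $\dim Z=M$, and $M=h^0(\omega_C(\sum p_i))$. This proves (1).

Each $\theta_v$ has residue zero at a node of weight zero. By (1) so does every section of $\omega_C(\sum p_i)$. Hence the node separates $C$ and does not separate the legs. If one side were contracted, all sections would vanish on it. It would then have arithmetic genus zero, contradicting stability. This proves (2).

Evaluation of $\theta$ at $M$ general points of a general curve of $W_t$ is bijective. So these curves pass through $M$ general points, and (3) follows by taking limits.
\end{proof}

\section{The Boundary of a Relative Severi Variety}

Fix a component $T$, and let $\oT$ be the normalization of its closure in $\overline M_{\gamma,n}(E)$. Let $C$ be the curve at a point of $\oT$. Its components that dominate $E$ are its \emph{floors} and its nodes are its \emph{edges}. Edges and legs are its \emph{special points}. The \emph{position} of a special point is its image in $E$.

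On nearby smooth curves, $y$ has a constant winding number $\pm w_e$ around the vanishing cycle of an edge $e$. We call $w_e\ge0$ the weight of $e$, and we orient $e$ upward in the direction of increasing $|y|$. Suitable rescalings of $y$ converge on each component $A$ to a section $y_A$ of $z^*N$. Its zeros are the \emph{lower} special points of $A$, its poles are the \emph{upper} ones, and their orders are the weights.

Let $\lambda_A$ be the value of $y$ along a local section through a general point of $A$, and let $q_e$ be the smoothing parameter of $e$. If $e$ goes up from $A$ to $A'$, then
\begin{equation}\label{binomial}
\lambda_A/\lambda_{A'}=(\text{unit})\cdot q_e^{w_e}.
\end{equation}
Indeed, both sides have the same order along every arc, and $\oT$ is normal.

Let $\sigma$ be the cone of all $(\ell_e)$ with $\ell_e\ge0$ for which there are real \emph{heights} $\eta(A)$ satisfying $\eta(A')-\eta(A)=w_e\ell_e$ for every edge. An arc gives an element of $\sigma$ with all $\ell_e>0$. So there are no oriented cycles, and a loop has weight zero. From each special point of positive weight one can therefore walk upward to a leg, and also downward to a leg.

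We call $C$ \emph{plain} if all its components are birational floors and all weights are positive. We call $C$ \emph{almost plain} if this holds with exactly one of the following two exceptions:
\begin{itemize}
\item one floor has one loop, and its normalization is birational;
\item one component $V$ is a contracted $\PP^1$ with three special points, at most one of which has weight zero.
\end{itemize}
A \emph{stratum} is a component of the locus in $\oT$ with a given weighted dual graph. It is plain if its general member is.

\begin{Lemma}\label{lemsmooth}
Let $C$ be plain or almost plain and let $\ell\in\sigma$. Then $C$ lies in the closure of a stratum on which exactly the edges with $\ell_e>0$ survive. Its codimension is the dimension of the smallest face of $\sigma$ containing $\ell$.

If no two floors of $C$ have poles at the same position, then all floors of the general member of this stratum are birational.
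\end{Lemma}

\begin{proof}
Let $s$ be the number of floors. Then $\dim\sigma=s-1$ if $C$ is plain, and $\dim\sigma=s$ if $C$ is almost plain.

Let $\Sigma$ be a component through $C$ of the locus where all $q_e$ vanish. Adding the scalings of the $y_A$ on the floors gives a family of dimension $\dim\Sigma+s$. On this family $\theta$ is generically injective, since the floors are birational. Its target $H^0(\omega_C(\sum p_i))$ has dimension $\dim T+1$.

If $C$ is almost plain, the image of $\theta$ lies in a hyperplane. At a loop the residue of $\theta_v$ is zero. On $V$ the three residues are proportional to the orders of $y_V$. This is a nontrivial condition, because each of the three points is joined to a leg by a path avoiding $V$. So in all cases
\begin{equation}\label{bound}
\dim\Sigma\le\dim T-\dim\sigma.
\end{equation}

We can absorb the units in \eqref{binomial} into the $q_e$, or into $\lambda_V$ if $V$ has an edge of weight zero. Then $(q_e)$ maps a neighborhood of $C$ to a translate of the closure of a subtorus. The normalization of this closure is the affine toric variety of $\sigma$, and the map lifts to it because $\oT$ is normal. By \eqref{bound} the lift is equidimensional near $C$, hence open. The preimages of the torus orbits give the required strata.

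Finally, suppose that a floor of a nearby curve has degree $k\ge2$ over its image in $R$. Then every limit of its rescaled image cycles is divisible by $k$. But we can rescale so that a given floor $A$ of $C$ in its limit occurs in the limit cycle. It occurs with multiplicity one, since $A$ is birational and no other floor has the same poles. This is a contradiction.
\end{proof}

In particular, equality holds in \eqref{bound} for a plain stratum, and $\theta$ is bijective on it.

\begin{Lemma}\label{lemdistinct}
On the general member of a plain stratum, the special points have distinct positions.
\end{Lemma}

\begin{proof}
Suppose that $e$ and $e'$ have the same position throughout the stratum. Then the residues at $e$ and $e'$ are proportional nonzero linear forms on $H^0(\omega_C(\sum p_i))$. So $e$ and $e'$ cut off a union of floors with no other outgoing special point, and they have the same weight $w$. Push the divisors of the $y_A$ on these floors forward to $E$ and add them. We get $\OO_E(wz(e)-wz(e'))\cong N^{a}$ with $a\neq0$. This is impossible as $N$ is non-torsion.
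\end{proof}

The map $T\to E^n$ given by the positions of the legs has rank $n-1$. We call the components of its general fibers \emph{leaves}. They have dimension $\gamma-1$.

The position map also has rank $n-1$ on a plain stratum and on a nodal divisor. So both meet the general fiber. Since $T$ is irreducible, monodromy permutes the components of a general fiber transitively. Therefore:
\begin{equation}\label{leaf}
\begin{gathered}
\text{the closure of a leaf contains general members}\\
\text{of every plain stratum and of every nodal divisor.}
\end{gathered}
\end{equation}

\begin{Lemma}\label{lemsubst}
Let $\Sigma$ be a plain stratum and let $B$ be one of its floors. Then $B$, with its special points, is a general member of a component $T_B$ of a relative Severi variety. Replacing $B$ by a plain stratum of $\oT_B$ gives a plain stratum of $\oT$. If $T_B$ has a nodal divisor, then so does $T$.
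\end{Lemma}

\begin{proof}
Every special point of $B$ is joined to a leg by a path avoiding $B$. So every $1$-form on $B$ with simple poles at these points extends to $C$, and is of the form $\theta_v$. This proves the first claim.

The image of $\theta$ contains $H^0(K_B)$, extended by zero. Hence $B$ can move through a dense subset of a leaf of $T_B$ while the other floors stay fixed. By \eqref{leaf}, the closure of $\Sigma$ contains curves in which $B$ is replaced by a general member of the given stratum or divisor. The weights of the new edges are the winding numbers of $y_B$, so they are the same as in $\oT_B$.

In the first case this curve is plain. In the second it is almost plain, and we smooth all edges except the loop by Lemmas \ref{lemsmooth} and \ref{lemdistinct}.
\end{proof}

\section{Proof of Theorem \ref{thmR}}

We split off elliptic floors from the bottom, one at a time. Proposition \ref{proppeel} says that this can be done without increasing the weights. Proposition \ref{propsplit} breaks up a weight that has stayed the same three times.

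\begin{Proposition}\label{proppeel}
Suppose that $\gamma\ge2$ and that $T$ has no nodal divisor. Then $\oT$ has a plain stratum with floors $S,B_1,\dots,B_r$, where $S$ has genus one and every edge goes up from $S$ to some $B_i$. It can be chosen so that, if $\alpha$ is the least weight of a lower leg on $S$,
\begin{itemize}
\item every edge has weight at most $\alpha$, and
\item an edge of weight $\alpha$ is the only edge on its floor $B_i$.
\end{itemize}
\end{Proposition}

We call a floor a \emph{link} if it has genus one and exactly two special points.

\begin{Proposition}\label{propsplit}
Suppose that $T$ has no nodal divisor. Let a plain stratum contain an ascending path $S_0,S_1,S_2,B$ of floors, where the $S_i$ are links and the edges have weight $w$. Then there is a plain stratum with a floor $B'$ of genus at least that of $B$, whose lower special points are those of $B$ with the edge from $S_2$ replaced by two edges of positive weights $w_1+w_2=w$. The floors outside the path are unchanged.
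\end{Proposition}

\begin{proof}[Proof of Proposition \ref{proppeel}]
Put $M=\gamma+n-1$. Degenerate $R$ to a chain of $M$ copies of itself, and apply Proposition \ref{proplimit} with one point on each copy.

Every noncontracted component of the limit $C$ is joined to a leg through nodes of positive weight. So by Proposition \ref{proplimit}(2) there are no nodes of weight zero and no contracted components. As in Lemma \ref{lemsubst}, the $\theta_v$ restrict on each component to all $1$-forms with simple poles at its special points. It follows that a component mapping to a fiber is rational with two special points, and that the other components are birational.

Suppose that a component has genus at least two. Then the restriction of $\theta$ to the remaining components has rank at most $M-2$. Yet their images pass through $M-1$ general points, which is impossible. So after stabilization we have a plain stratum of $\oT$ whose floors all have genus one.

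Choose a floor $S$ with no edge below it. Give it height $0$ and give all other floors height $1$. Lemmas \ref{lemsmooth} and \ref{lemdistinct} give a stratum of the required shape. Among all such strata, choose one with the fewest lower legs on $S$.

Let $p\in S$ be a lower leg of weight $\alpha$, and let $e$ be an edge of weight $w\ge\alpha$ from a point $u\in S$ to $B_1$. If $p$ is the only lower leg on $S$, then $w=\alpha$ and $e$ is the only edge, so we are done. Otherwise let $p'\in S$ be another lower leg, of weight $\alpha'$.

Replace $(p,p')$ by $(p+\alpha'\tau,p'-\alpha\tau)$, where $\tau$ is a translation of $S$, and keep everything else fixed. This preserves the class of the divisor of $y_S$. The family obtained from the stratum in this way is irreducible and obeys the bound \eqref{bound}. So it lies in the closure of the stratum. Move $\tau$ until $p$ reaches $u$.

At that moment $p'$ meets no other special point. Otherwise we would have $z^*N\cong\OO_S(\sum n_ju_j)$, where the $u_j$ are the special points other than $p$ and $p'$. These are independent general points of $S$. So all $n_j$ would vanish and $N$ would be torsion.

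The limit is therefore almost plain. Its contracted component $V$ carries $p$, the edge $e$, and an edge of weight $w-\alpha$ coming from $S$. The poles of all floors still have distinct positions. In particular the genus one floor $S$ is still birational, and all of Lemma \ref{lemsmooth} applies.

If $w>\alpha$, give $S$ height $0$ and all other components height $1$. This smooths only $e$, and transfers the leg $p$ to $B_1$. That contradicts our minimal choice. So $w=\alpha$, and the edge between $S$ and $V$ has weight zero. If a second edge joined $S$ to $B_1$, this edge would be nonseparating. Smoothing all the other edges would then give a nodal divisor.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propsplit}]
Smooth the edge between $S_1$ and $S_2$. We get a plain stratum with a floor $G$ of genus two, having a lower point $u$ and an upper point $u'$ with $\OO_G(wu-wu')\cong z^*N$. Let $G$ move in a leaf, which is a curve, with the other floors fixed.

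On a given $G$ there are only countably many choices of $(z,u,u')$ with given positions, because $(u,u')\mapsto\OO_G(u-u')$ has finite fibers off the diagonal. So $G$ varies in moduli. Its Jacobian is isogenous to $E\times E'$, and by the Torelli theorem $j(E')$ is not constant. At a pole of $j(E')$ we get a limit $G_0$ that is not of compact type. It has a single floor, whose normalization $S$ has genus one and is \'etale over $E$.

A connected contracted subcurve of $G_0$ contains at most one of $u$ and $u'$, as their positions differ. It cannot have arithmetic genus one and meet $S$ at one point, since nearby curves would then contain a piece of genus one mapping onto a disk with degree one. By stability, either $G_0$ is irreducible with one node, or $G_0=S\cup V$, where the rational curve $V$ meets $S$ twice and contains $u$ or $u'$.

In all cases $y_S$ has a single zero or a single pole, so $S$ is birational and the whole curve is almost plain. Distinct floors still have poles at distinct positions. If $G_0$ were irreducible, Lemma \ref{lemsmooth} would give a nodal divisor. So $G_0=S\cup V$. Since $\sigma$ has a positive element, the two edges between $S$ and $V$ have the same orientation and positive weights $w_1+w_2=w$.

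If $u'\in V$, raise $V$ to the height of $B$. This smooths the edge between them, and we let $B'$ be the resulting floor. If $u\in V$, lower $V$ to the height of $S_0$ and raise $S$ to the height of $B$. We let $B'$ be the smoothing of $S\cup B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmR}]
Suppose that $T$ has no nodal divisor. Let $B$ be a floor of a plain stratum. For a lower special point $p$ of $B$, let $w_p$ be its weight. Let $c(p)$ be the number of consecutive links directly below $p$, or $2$ if there are more than two. Put
$$
\Psi(B)=\sum_p (w_p\log w_p+2w_p)-1,\qquad
\Phi(B)=8\Psi(B)+\sum_p\big(2-c(p)\big).
$$
Then $\Phi(B)\ge8$, and $\Phi$ takes finitely many values. For the open stratum $T$ itself,
$$
\Phi\le 8b\log b+18b-8<8b\log(5b)\le\gamma .
$$
So among all floors with genus $\gamma(B)>\Phi(B)$ we can choose one with $\Phi(B)$ minimal.

By Lemma \ref{lemsubst}, $T_B$ has no nodal divisor, and we may replace $B$ by the floors $S,B_1,\dots,B_r$ of Proposition \ref{proppeel}. Let $k$ be the number of edges from $S$ to the $B_i$.

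\smallskip
\emph{Suppose that $S$ is not a link.} Let $k'$ be the number of these $k$ edges that have weight less than $\alpha$. Then $k\le k'+r$. Let $\mu$ be the total weight of the other upper special points of $S$.

For $1\le w<\alpha$ we have $w\log\alpha\ge w\log w+1$. So the sum of $w\log w$ over the lower points of $S$ exceeds the sum over the $k$ edges by at least $k'$. Hence
$$
\Psi(B)-\sum\Psi(B_i)\ge k'+2\mu+r-1 .
$$
The right side is at least $k-1$. It is also at least $1$, since $k'=\mu=0$ and $r=1$ would make $S$ a link. So it is at least $k/2$. This gives
$$
\sum\Phi(B_i)\le\Phi(B)-4k+2k,\qquad
\sum\gamma(B_i)=\gamma(B)-1-(k-r)\ge\gamma(B)-k .
$$
Some $B_i$ therefore has $\gamma(B_i)>\Phi(B_i)$ and $\Phi(B_i)<\Phi(B)$, a contradiction.

\smallskip
\emph{Suppose that $S$ is a link}, with lower point $p$. Then $r=1$ and $\gamma(B_1)=\gamma(B)-1$. If $c(p)<2$, then $\Phi(B_1)\le\Phi(B)-1$, a contradiction.

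If $c(p)=2$, there are three links below $B_1$. Proposition \ref{propsplit} gives a floor $B'$ with $\gamma(B')\ge\gamma(B)-1$. Since $w\log w\ge w_1\log w_1+w_2\log w_2+2$, we have $\Phi(B')\le\Phi(B)-16+4$. This is again a contradiction.
\end{proof}

\section{Nodes in Codimension One}

To pass from $R$ to K3 surfaces we need two facts. The first is that a node on a reduced component persists along a divisor, whatever the rest of the limit curve looks like. The second is that on a K3 surface the general curve of such a divisor is integral. The second fact needs no information about the singularities of rational curves.

\begin{Proposition}\label{propdivisor}
Let $\cX\to\Delta$ be a flat projective family of surfaces. Let $\cW$ be the normalization of an irreducible subvariety of the relative Chow variety, whose general member is an integral curve. Let $f\colon C\to X_0$ be a stable limit of the normalizations of these curves. Suppose that $C$ has a component $B_0$ of genus at least two such that
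\begin{itemize}
\item $f(B_0)$ has multiplicity one in $f_*C$, and
\item $B_0$ has a node with immersed branches over a smooth point of $X_0$.
\end{itemize}
Then there is a germ of a divisor in $\cW$ along which all stable limits have a component of genus at least two with a node over a smooth point of the fiber.
\end{Proposition}

\begin{Proposition}\label{propintegral}
Let $X$ be a K3 surface and let $W$ be a component of $\overline V_{X,A,g}$. Let $Q\subset W$ be irreducible of dimension $g-1$. Suppose that the general member of $Q$ is the image of a stable limit from $W$ having a component of genus at least two with a node. Then this member is an integral curve of genus $g-1$.
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{propdivisor}]
Choose local coordinates $(x,y,t)$ in which the two branches are graphs over a disk $|x|\le\rho$, meeting only at $x=0$. We choose $\rho$ so that near $|x|=\rho$ they meet no other part of $f(C)$. Every cycle near $f_*C$ then has two simple sheets $y=\varphi_1(x)$ and $y=\varphi_2(x)$ over an annulus around $|x|=\rho$. They depend holomorphically on the cycle.

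For stable maps near $f$, the two sheets bound a double cover of the disk. So the negative Laurent coefficients of $\varphi_1+\varphi_2$ and $\varphi_1\varphi_2$ vanish. Such maps fill out an open subset of $\cW$ accumulating at a point $o$ over $f_*C$. Hence these coefficients vanish identically near $o$.

Thus $(\varphi_1-\varphi_2)^2$ is holomorphic on the disk. For a general point of $\cW$ the normalized double cover is an annulus, so this function has exactly two zeros $x_1,x_2$ of odd order. They tend to $0$ at $o$. By normality, $(x_1-x_2)^2$ extends to a nonzero holomorphic function vanishing at $o$. Along its zero divisor the annulus is pinched to a node.

Remove from $f(B_0)$ small neighborhoods of the singular points of $f(C)$ and of $X_0$. What remains is connected, has genus at least two, and contains both boundary circles. It persists as a simple sheet of every nearby cycle. So both branches of the node lie on one component of genus at least two.
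\end{proof}

\begin{proof}[Proof of Proposition \ref{propintegral}]
Let $f\colon C\to X$ be the stable limit and let $Z_i$ be the irreducible components of its image. By Section \ref{secchain}, $Z_i$ moves in dimension at most $g(Z_i)$. So $\sum g(Z_i)\ge g-1$. As $C$ has arithmetic genus $g$ and has a loop, equality holds. It follows that:
\begin{itemize}
\item the dual graph of $C$ is a tree with one loop attached;
\item each $Z_i$ of positive genus is dominated by exactly one component of $C$, which has the same genus, and all other components of $C$ are smooth and rational;
\item the $Z_i$ of positive genus move independently, each in dimension $g(Z_i)$.
\end{itemize}
For $Z_i$ of positive genus, the forms $\theta_v$ span the canonical system of the normalization, which has no base points. So $Z_i$ is immersed and the evaluation map of its family is a submersion along it. Hence its branches meet the union of the other $Z_j$ transversally at smooth points.

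Take a one-parameter family in $W$ with this limit. Let $f\colon\mathcal C\to X$ be a semistable model over $\Delta$ with smooth total space. Write $f^*\omega=\theta\wedge dt$, where $\omega$ is the $2$-form of $X$. Then $\theta$ is a nonzero section of $\omega_{\mathcal C/\Delta}$, and its periods around separating vanishing cycles are zero. For a component $F$ of $\mathcal C_0$, let $\nu(F)$ be the order of $\theta$ along $F$.

\smallskip
\emph{Step 1: all rational components are contracted.} Suppose not. Call a component \emph{adjacent} if it belongs to a connected union of contracted components that meets a component of positive genus. Among the rational components that are not adjacent, choose $F$ with $\nu(F)$ minimal.

The form $\theta_F=t^{-\nu(F)}\theta|_F$ is nonzero and has poles only at nodes. Its residues vanish, since the nodes on $F$ are separating. We show that its poles are at most simple, which is absurd on $\PP^1$. By minimality this is clear at a node joining $F$ to a rational component that is not adjacent.

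At any other node, $F$ is not contracted. The node maps to a point where the rational curve $Z=f(F)$ meets some $Z_i$ of positive genus. Choose coordinates $(x,y)$ there with $Z=\{y=0\}$. Let $U$ be the connected component of the preimage of this point in $\mathcal C_0$ that contains the node. The noncontracted branches meeting $U$ are a single branch $\Gamma$ over $Z_i$, on which $y$ vanishes simply, and branches of rational components $F=F_1,\dots,F_k$ over $Z$.

Put $a_j=\ord_{F_j}(y)\ge1$. Computing $dx\wedge dy$ along $F_j$ gives $\nu(F_j)=a_j-1$. So $a_1\le a_j$ for all $j$, and
$$
\theta_F=(\text{unit})\cdot(y/t^{a_1})|_F\,dx .
$$
For a component $G\subset U$ we have $\operatorname{div}(y)\cdot G=0$. Hence
$$
\sum_{G'}\big(\ord_{G'}(y)-\ord_G(y)\big)\le 0,
$$
where $G'$ runs over the neighbors of $G$. For $G=\Gamma$ the same sum is at most $1$.

Add these inequalities over the set of all $G$ with $\ord_G(y)<a_1$. This set contains $\Gamma$ and none of the $F_j$. Nodes inside the set cancel, and each node leaving it contributes at least $1$. So exactly one node leaves it, and the order of $y$ jumps by exactly one there. Thus $y/t^{a_1}$ has at most a simple pole on $F$, and so does $\theta_F$.

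\smallskip
\emph{Step 2: there is only one component of positive genus.} Suppose not. No three of the $Z_i$ have a common point. So by Step 1 and stability, two components of $C$ meet at a separating node with immersed transversal branches.

In suitable coordinates $(u,v)$ depending on $t$, the image of a neighborhood of this node is $uv=\varepsilon(t)$, with $\varepsilon(0)=0$ and $\varepsilon\not\equiv0$. The period of $\theta$ around the vanishing cycle is $c\,\varepsilon'(t)+O(\varepsilon(t))$ with $c\ne0$. It is not zero, a contradiction.

So $C$ is irreducible, and it is birational onto its image because both have genus $g-1\ge2$.
\end{proof}

\section{Proof of Theorem \ref{thmK3}}

The statement is empty unless $g\le m^2(h-1)+1$, so we may assume that $h\ge4$. Write $h=h_1+h_2$ with $h_i\ge2$.

Let $S_1$ and $S_2$ be blowups of $\PP^2$ at nine points of a cubic isomorphic to $E$. We take them very general, subject to the normal bundles of $E$ being $N$ and $N^{-1}$. Let $e_i\subset S_i$ be an exceptional curve. The class $e_i+h_iE$ is ample, has square $2h_i-1$ and has degree one on $E$. Glue $S_1$ to $S_2$ along $E$ by the translation that matches these two bundles. We get a surface $X_0$ with an ample line bundle $L$, where $L^2=2h-2$ and $L\cdot E=1$.

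By \cite{F}, the smoothing component of the versal deformation of $X_0$ is smooth of dimension $20$, its singular fibers form a smooth divisor, and its other fibers are K3 surfaces. The bundle $L$ extends over a hypersurface. This hypersurface does not contain that divisor, since changing the gluing translation destroys $L$. So $(X_0,L)$ deforms to a general polarized K3 surface of genus $h$, as in \cite{BL}. The polarization is primitive because $L\cdot E=1$.

The conclusion of the theorem is a constructible condition on $(X,L)$. Suppose that it fails in general. Then there are a smoothing $\cX\to\Delta$ of $(X_0,L)$ and a family of components $W_t\subset\overline V_{X_t,mL,g}$ for which it fails at every $t\ne0$. After a base change and a resolution, the central fiber is a chain with at least $2m-1$ copies of $R$. Put
$$
K=\lfloor 8m\log(6m)\rfloor,\qquad\text{so that } (2m-1)K\le g .
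$$
Apply Proposition \ref{proplimit} with at least $K$ points on each of $2m-1$ chosen copies of $R$. Let $C$ be the general member of the resulting family of admissible maps. The double curves have normal bundles of degree zero, so the nodes of $C$ over each double curve have total weight $m$.

\smallskip
\emph{Step 1: choosing a copy of $R$.} The part of $C$ below a double curve has between $1$ and $m$ connected components. Every connected component of the part of $C$ over a copy of $R$ meets both $D_0$ and $D_\infty$. So this number never increases as we go up. Likewise, the number of connected components above a double curve never decreases.

Hence there is one of our $2m-1$ copies across which neither number changes. Let $B$ be a connected component of the part of $C$ over this copy. Then all lower points of $B$ are attached to one connected curve below it, and all upper points to one connected curve above it.

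By Proposition \ref{proplimit}(2), a node of $B$ would separate $C$, with lower points of $B$ on both sides. This is impossible, so $B$ is smooth and irreducible. Let $\gamma_B$ be its genus, let $n_B$ be its number of special points, and let $b_B$ be its degree on $D_0$. Then $\sum b_B=m$ and $n_B\le2b_B$.

The images of these curves $B$ pass through $K$ general points. So the rank of $\theta$ on them gives
$$
\sum_B(\gamma_B+n_B-1)\ge K>8m\log(5m)+2m-1 .
$$
Therefore some $B$ has $\gamma_B\ge 8b_B\log(5b_B)$. We fix this $B$.

\smallskip
\emph{Step 2: producing a node.} Take a $1$-form on $B$ with simple poles at the special points, whose residues at the lower points add up to zero. By Step 1 it extends to a section of $\omega_C$, so it equals some $\theta_v$. In particular $B$ dominates $E$ and is birational.

Translations of $E$ lift to automorphisms of $R$, and they contribute the form $dy/y$ modulo $dz$. Its lower residues add up to $b_B\neq0$. So the translates of the curves $B$ are dense in a component $T$ of a relative Severi variety. By Theorem \ref{thmR}, $T$ has a nodal divisor.

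The image of $\theta$ contains $H^0(K_B)$. So with the images of all other components of $C$ fixed, $B$ moves through a dense subset of a leaf of $T$ and its rescalings. By \eqref{leaf} we can let $B$ tend to a general member $B_0$ of the nodal divisor. After a general rescaling, the image of $B_0$ differs from the images of the other components.

The normalization of $B_0$ is general in a component of a relative Severi variety of genus $\gamma_B-1\ge2$. All its holomorphic $1$-forms are of the form $\theta_v$, so it is immersed at the two points over the node. The node has weight zero, so it lies over $R\setminus(D_0\cup D_\infty)$. We have found a stable limit of curves of $W_t$ that satisfies the hypotheses of Proposition \ref{propdivisor}.

\smallskip
\emph{Step 3: returning to the K3 surface.} We get a divisor in $\cW$ along which the stable limits have a nonseparating node over a smooth point of the fiber. By Proposition \ref{proplimit}(2), this divisor is not contained in $\cW_0$. So for general small $t$ it gives a subvariety $Q\subset W_t$ of dimension $g-1$, to which Proposition \ref{propintegral} applies.

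The general member of $Q$ is thus integral of genus $g-1$. Since $V_{X_t,mL,g-1}$ has pure dimension $g-1$, one of its components lies in $W_t$. This contradicts the choice of $W_t$ and proves the theorem. \qed

\end{document}
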